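# A short proof of Keating's theorem on monotone Lagrangians in Brieskorn–Pham hypersurfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Give
$$X_r=\{x^3+y^3+z^r=1\},\qquad Y_{r,s}=\{x^3+y^3+z^r+w^s=1\}$$
the standard symplectic form $d\lambda_0$. A closed orientable Lagrangian $L$ in either space has an even Maslov class $\mu_L\in H^1(L;\mathbb Z)$. It is *$\kappa$-monotone* if $[\lambda_0|_L]=\kappa\mu_L$. We reprove the main theorem of Keating [K, Theorems 5.13 and 5.15].

**Theorem.**

(a) *Let $r$ be sufficiently large. For every even $\mu\in H^1(T^2;\mathbb Z)$ and every $\kappa>0$, $X_r$ contains infinitely many homologous $\kappa$-monotone Lagrangian tori with Maslov class $\mu$, no two related by a compactly supported symplectomorphism.*

(b) *Fix $g\ge1$ and let $r,s$ be sufficiently large. The same holds for Lagrangian copies of $S^1\times\Sigma_g$ in $Y_{r,s}$, for every even $\mu\in H^1(S^1\times\Sigma_g;\mathbb Z)$.*

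The bounds on $r,s$ do not depend on $\mu$ or $\kappa$, and $\mu=0$ gives exact Lagrangians. As in Keating's construction, the genus is positive, and Maslov classes are compared up to diffeomorphism.

**Previous work.** To my knowledge Keating's is the only earlier proof. It has four parts:

- normal forms at infinity for Lefschetz fibrations and bifibrations (§2.2);
- the construction of fractional boundary twists, and their factorisation into Dehn twists (§2.3);
- several families of Lagrangians built by parallel transport from monodromy diagrams (§§3, 5.1);
- a count of holomorphic annuli, whose invariance is proved in separate cases according to whether a disjoint monotone push-off exists (§§5.2–5.4).

I keep her underlying ideas: disjoint vanishing cycles over the crossings of an immersed curve, spirals, annuli through a puncture of the fibre, and push-offs. No result of [K] is used.

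**What is new.** There are three simplifications.

1. The submanifolds are first built smoothly, and the symplectic form is then chosen to fit them by Thurston's patching argument [T]. All curves are counted for the standard complex structure. The only monodromy needed is that of simple closed curves on a punctured torus.
2. Dimension three comes from dimension two by the substitution $f=z^3q(w)$. This replaces the bifibrations and the fractional boundary twists.
3. We count annuli with *opposite* boundary classes. One inequality then proves invariance in both dimensions and for all Maslov classes.

The other results of [K], on Floer cohomology and on $\mathbb C^3$, are not treated here. (The argument for $\mathbb C^3$ appears to need repair. The even classes $(2,\nu)$ on $S^1\times\Sigma_g$ that it compares are all equivalent under shears $(t,x)\mapsto(t+h(x),x)$.)

**Standard tools.** We use these facts about $J$-curves with Lagrangian boundary in complex dimension $n$.

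- **(H1)** Curves of fixed topological type and bounded area in a compact set subconverge to stable curves. Finite-energy punctures are removable [Y; L, Theorem 1.1; MS, Ch. 4].
- **(H2)** Unparametrised curves of Euler characteristic $\chi$ and Maslov index $\mu$ have expected dimension $(n-3)\chi+\mu$. Those with an injective point in the open set where $J$ may vary are cut out transversally for a generic path of $J$'s [MS, Ch. 3, App. C].
- **(H3)** An orientation and a spin structure on the boundary condition orient the determinant line of a Cauchy–Riemann operator on a surface with ordered boundary components, continuously in families [S, §2; G].
- **(H4)** A curve not contained in a $J$-complex hypersurface meets it in isolated points of positive index [CM, §7].

## 2. Cubic fibrations

**Lemma 1.** *Fix exponents $a_i\ge2$. Consider polynomials $F=\sum c_ix_i^{a_i}+F'$, where all $c_i\neq0$ and $F'$ contains only monomials $\prod x_i^{k_i}$ with $\sum k_i/a_i<1$. Those having $0$ as a regular value have symplectomorphic zero sets.*

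*Proof.* They form a Zariski open set, so any two are joined by a path $F_t$. The vector field
$$-\partial_tF\cdot\overline{\nabla F}/|\nabla F|^2$$
is symplectically orthogonal to the zero sets and carries them to one another. It suffices to show that its flow does not escape to infinity.

Let $R=\max|x_i|^{a_i}$ be large and attained at $i$. Then $|\partial_tF|\le CR$ and $|x_i\,\partial_iF|\ge R/C$. So the field grows at most linearly. ∎

Let $G(x,y)$ be $x^3+y^3$ plus a generic affine-linear function. We recall the standard picture of this Morsified $D_4$ singularity [A].

There are four distinct nonzero critical values. Every level set closes up to an irreducible cubic, by adding the same three points $\infty_1,\infty_2,\infty_3$. The fibre $M=G^{-1}(0)$ is a thrice-punctured torus with distinguished vanishing cycles $a,b,c,d$. The curves $b,c,d$ are disjoint and each meets $a$ once. The complement of $\Gamma=a\cup b\cup c\cup d$ consists of three punctured discs. Thus $b,c,d$ cut the closed torus $\overline M$ into three annuli, each containing one $\infty_i$. Let $\infty_1$ be the one between $b$ and $c$.

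Put $\varpi=dx/G_y$. Let $\Delta$ be the loop going three times counterclockwise around all critical values. It is a positive word involving all four standard loops. Rescaling $(x,y)$ by $G^{1/3}$ for large $|G|$ shows:

> The monodromy of $\Delta$ is isotopic to the identity, and along $\Delta$ every nonzero period of $\varpi$ has winding number $-1$.

Consequently every element of the monodromy group $H=\langle\tau_a,\tau_b,\tau_c,\tau_d\rangle$ is a *positive* word in these Dehn twists. Also, $H$ is transitive on the oriented curves $\pm a,\dots,\pm d$. Indeed, for $v=b,c,d$, the map $\tau_a\tau_v$ takes $a$ to $\pm v$, and $(\tau_a\tau_v)^3$ reverses $a$.

We work in smooth hypersurfaces
$$Y=\{G(x,y)=p(\zeta)\},\qquad \zeta\in\mathbb C^{n-1},\quad n\in\{2,3\},$$
where $p$ is a polynomial. The closure of $Y$ in $\mathbb{CP}^2\times\mathbb C^{n-1}$ is a smooth manifold
$$Z=Y\cup D_1\cup D_2\cup D_3,\qquad D_i=\{\infty_i\}\times\mathbb C^{n-1}.$$
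Write $J_{\rm st}$ for its complex structure. The form $\Omega=\varpi\wedge d\zeta$ extends to a holomorphic volume form on $Z$. The Maslov class of a totally real $L$ is the winding class of $\Omega^2$ evaluated on frames of $L$. A curve $u$ in $Z$ with boundary on $L$ has index $\mu_L(\partial u)$.

Normalise $d^c$ so that $\lambda_0=d^c|\cdot|^2$. We use the following observation twice.

> $(*)$ A smooth (strictly) plurisubharmonic function $h$ on $\mathbb C^m$ can be changed outside any given ball so that it stays (strictly) plurisubharmonic and equals $A\log(1+|\cdot|^2)-A'$ near infinity.

To see this, choose $A,A'$ so that the latter function is below $h$ on the ball and above $h$ near a larger sphere. Take the regularised maximum inside that sphere.

## 3. The invariant

Let $\lambda$ be a 1-form on $Y$, equal to $\lambda_0$ outside a compact set, such that $d\lambda$ tames $J_{\rm st}$. Let $\mathcal J$ be the connected space of $d\lambda$-tame almost complex structures equal to $J_{\rm st}$ outside a compact subset of $Y$. They all extend to $Z$.

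Let $L\subset Y$ be an oriented spin Lagrangian, diffeomorphic to $T^2$ or $S^1\times\Sigma_g$, with $[\lambda|_L]=\kappa\mu_L$. Fix $0\ne\alpha\in H_1(L)$.

An *$\alpha$-annulus* is a $J$-holomorphic annulus in $Z$, of any modulus and up to reparametrisation, such that

- its two boundary circles lie on $L$, in the classes $\alpha$ and $-\alpha$;
- its intersection numbers with $(D_1,D_2,D_3)$ are $(1,0,0)$.

The expected dimension is zero. Call $J\in\mathcal J$ *good* if all $\alpha$-annuli are regular, and every nonconstant $J$-sphere, and every nonconstant $J$-disc with boundary on $L$, meets all three $D_i$.

**Proposition 2.** *For good $J$ there are finitely many $\alpha$-annuli. Their signed count $N(L,\alpha)$ is the same for all good $J$.*

*Proof.* Join two good structures by a path $J_t$. Choose a nowhere zero closed 1-form $\theta$ on $L$, changing its sign if necessary so that
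$$\theta(\alpha)\ge0 .$$
In a Weinstein neighbourhood, the graph $L_\varepsilon$ of $\varepsilon\theta$ is disjoint from $L$ for $\varepsilon>0$, and $[\lambda|_{L_\varepsilon}]=\kappa\mu_L+\varepsilon[\theta]$. Pull $\theta$ back to this neighbourhood and cut it off, obtaining a compactly supported 1-form $\Theta$ on $Y$. We also consider $\alpha$-annuli *for $(L,L_\varepsilon)$*, whose boundary circle of class $-\alpha$ lies on $L_\varepsilon$.

Apply $(*)$ to $|x|^2+|y|^2$. This changes $\lambda$ only far from all these data, and makes $\omega=d\lambda$ extend to a form on $Z$ taming every $J_t$. By Stokes' theorem,
$$\operatorname{area}(u)=\int_{\partial u}\lambda+\text{const}\cdot\sum_i u\cdot D_i .$$
So our annuli have uniformly bounded area.

Fix $R$ so that $L$ and the supports of $J_t-J_{\rm st}$ lie over the open polydisc $\{\max|\zeta_i|<R\}$. We perturb $J_t$ only over this polydisc and off the $D_i$. Each hypersurface $\{\zeta_i=\text{const}\}$ missing the polydisc is complex and has intersection number zero with our curves. By (H4), the curves stay over the polydisc. Hence (H1) applies.

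*Step 1. For good $J$ and small $\varepsilon$, the counts for $(L,L)$ and $(L,L_\varepsilon)$ agree.*

Take $\alpha$-annuli for $(L,L_{\varepsilon_\nu})$, where $\varepsilon_\nu\ge0$ tends to zero. Write their domains as $[0,a_\nu]\times\mathbb R/b_\nu\mathbb Z$ with $\min(a_\nu,b_\nu)=1$. Smooth subconvergence can fail in three ways.

- If the derivatives are unbounded, rescaling gives a nonconstant plane or half-plane.
- If they are bounded and $a_\nu\to\infty$, we get a half-cylinder with boundary class $\alpha\neq0$.
- If they are bounded and $b_\nu\to\infty$, centre at the point mapping to $D_1$. We get a strip with boundary on $L$ that meets $D_1$.

By (H4), each such limit misses $D_2\cup D_3$. Removing singularities adds at most one interior point. This gives a nonconstant sphere or disc missing $D_2$ or $D_3$, contrary to goodness.

So a subsequence converges smoothly. This proves finiteness, and Step 1 follows from the implicit function theorem. By (H1) we may also assume that $L_\varepsilon$ bounds no nonconstant $J$-disc that misses $D_2$ and obeys our area bound.

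*Step 2. For small $\varepsilon>0$, the counts for $(L,L_\varepsilon)$ at the two ends of the path agree.*

Choose $C$ with $|d\Theta(\xi,J_t\xi)|<C\omega(\xi,J_t\xi)$ for all $t$ and all $\xi\ne0$. Fix $\varepsilon<1/C$ small enough for Step 1. Perturb the path slightly and generically, keeping its ends fixed.

A curve meeting $D_1$ exactly once, transversally, has injective points near that intersection, so (H2) applies. The $\alpha$-annuli therefore form an oriented 1-manifold. Moreover, since $n\le3$, no disc or annulus of this kind with index $\le-2$ occurs for $0<t<1$. It remains to prove compactness.

Consider a Gromov limit. Since $L\cap L_\varepsilon=\emptyset$, its components are spheres, discs and at most one annulus. By (H4), exactly one nonconstant component $u_0$ meets $\bigcup D_i$. If there is no other nonconstant component, then $u_0$ is an annulus because $\alpha\neq0$, and by stability it is the whole limit.

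Otherwise the limit contains a nonconstant disc or sphere, so $0<t<1$ by Step 1. If $u_0$ is an annulus, let $u'$ be any other nonconstant component. If it is not, let $u'$ be the union of all the others. In both cases the boundary classes $\beta$ on $L$ and $\beta'$ on $L_\varepsilon$ of $u'$ satisfy
$$\beta\in\{0,\alpha\}\quad\text{or}\quad\beta'\in\{0,-\alpha\}.$$
Thus $\theta(\beta)\ge0$ or $\theta(\beta')\le0$. Stokes' theorem for $\Theta$ gives $\theta(\beta)+\theta(\beta')\le C\operatorname{area}(u')$. Either way, $\theta(\beta')\le C\operatorname{area}(u')$.

Since $u'$ lies in $Y$, its area is $\kappa\mu(u')+\varepsilon\theta(\beta')$. Therefore
$$0<(1-\varepsilon C)\operatorname{area}(u')\le\kappa\,\mu(u').$$
So $\mu(u')\ge2$. The total index is zero, so $\mu(u_0)\le-2$. This was excluded for discs and annuli, and spheres have index zero. ∎

## 4. The smooth construction

Take $g=1$ when $n=2$. Up to diffeomorphism, an even class on $\Sigma_g$ has some even value $m_1$ on one standard generator and vanishes on the others. When $n=3$, the class $\mu$ also has an even value $m_2$ on $S^1$. We must realise every $m_1$ and $m_2$.

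### 4.1 A labelled picture

In a plane with coordinate $f$, draw the following oriented curves.

- A figure-eight $\gamma_1$. One lobe bounds a thin horseshoe around the arc $\{e^{i\phi}:0.1\le\phi\le2\pi-0.1\}$. The other lobe is small.
- The circle $\delta_1=\{|f-1|=1/2\}$. It cuts off both tips of the horseshoe, meeting $\gamma_1$ four times.
- A small circle $\delta_2$ meeting $\gamma_1$ twice.
- Small figure-eights $\gamma_2,\dots,\gamma_g$, each with one lobe meeting $\gamma_1$ twice and the other lobe outside $\gamma_1$.

All crossings are transverse, and there are no others. Every curve has winding number zero about $0$. Each $\delta_j$, and each lobe of each $\gamma_i$, encloses a *private face*: a complementary region about which no other curve winds.

Label the two branches at each crossing as follows.

| Crossing | Labels |
|---|---|
| One point $O_1\in\gamma_1\cap\delta_1$ at the first tip | $b,b$ |
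| One point $O_2\in\gamma_1\cap\delta_2$ | $b,b$ |
| One point $Q\in\gamma_1\cap\delta_1$ at the second tip | $c$ on $\gamma_1$, $b$ on $\delta_1$ |
| One point $R_i\in\gamma_1\cap\gamma_i$ for each $i\ge2$ | $a,b$ |
| All others, including self-crossings | $b,d$ |

Thicken the curves to narrow immersed annuli. Their union $P$ consists of squares at the crossings, joined by bands. Form a surface $S$ from the disjoint union of the annuli by identifying only the squares at $O_1$ and $O_2$. The immersion $f:S\to P$ is two-to-one over the other squares.

Orient $a,b,c,d$, and build an $M$-bundle over $P$ from products over the squares and bands. Glue by representatives of elements of $H$, so that each band carries the oriented label at one end to the oriented label at the other. On one band of each $\delta_j$, reverse the orientation instead. Transitivity of $H$ makes this possible.

We obtain a smooth family of circles $\ell_\xi$, for $\xi\in S$, with $\ell_\xi$ in the fibre over $f(\xi)$. Their orientation is preserved around each $\gamma_i$ and reversed around each $\delta_j$.

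**Lemma 3.** *For all $r\ge r_0(g)$, after an orientation-preserving diffeomorphism of the plane fixing $0$, this bundle is the part over $P$ of*
$$\{G(x,y)=p_0(f)\},\qquad p_0(f)=(f+f_0)^r,$$
*for some constant $f_0$. For an immersed loop $\gamma$ in $S$, let $I(\gamma)$ be the winding number of $\big((f\circ\gamma)'\int_{\ell_\gamma}\varpi\big)^2$. We can arrange that every $I(\gamma_i)$ is zero, and that $I(\delta_1),I(\delta_2)$ are consecutive odd integers.*

*Proof.* The surface $P$ is a regular neighbourhood of a bouquet of loops, one around each bounded face. The bundle is determined by their monodromies. Write each of these as a positive word.

Under $z\mapsto z^r$, the four vanishing paths of $G$ lift to $4r$ paths from the origin, forming $r$ consecutive blocks of four. Spell the words in turn, choosing each letter from a new block. For each word, take a loop closely surrounding the chosen paths. This gives a bouquet with the required monodromies once $r$ exceeds the total word length. Carry the first bouquet to the second by a diffeomorphism of the plane, and let $f_0$ be the image of $0$.

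By the behaviour of the orientations, $I(\gamma_i)$ is even and $I(\delta_j)$ is odd. Appending $\Delta$ to the word of a face leaves the bundle unchanged. It changes $I(\gamma)$ by $-2$ times the winding number of $\gamma$ about that face. Using private faces, we can thus independently raise or lower each $I(\gamma_i)$ by $2$. Orienting the $\delta_j$ counterclockwise, we can also lower each $I(\delta_j)$ by $2$. Finitely many such changes suffice. ∎

### 4.2 Tori

Dehn twist $\gamma_1$ in $S$ so that it makes $2k$ signed turns along $\delta_1$ and $2l$ along $\delta_2$. The resulting simple closed curve $\gamma^{k,l}$ has
$$I(\gamma^{k,l})=2\big(kI(\delta_1)+lI(\delta_2)\big).$$
The two odd coefficients are coprime, so $I(\gamma^{k,l})=m_1$ has solutions with $|k|$ arbitrarily large. We use only these pairs $(k,l)$.

Let $T_1$ be the union of the circles $\ell_\xi$ over $\gamma^{k,l}$. For $i\ge2$, let $T_i$ be their union over $\gamma_i$. The labels show that these are embedded totally real tori. They are disjoint, except that each $T_i$ with $i\ge2$ meets $T_1$ transversally at one point over $R_i$.

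*The homology class of $T_1$ is independent of $(k,l)$*, already in the circle bundle over $S$. Indeed, two turns along $\delta_j$ add a torus that double covers a Klein bottle, and such a torus is null-homologous.

*The Maslov class vanishes on fibre circles and equals $I$ on a section.* The form $\varpi\wedge df$ evaluates on a tangent frame to $\varpi(\ell')(f\circ\gamma)'$. Integrating $\varpi$ lifts $\ell$ to an embedding $\tilde\ell:\mathbb R\to\mathbb C$. Hopf's secant homotopy
$$\big(\tilde\ell(x+h)-\tilde\ell(x)\big)/h,\qquad 0<h\le1,$$
deforms $\varpi(\ell')$ to $\int_\ell\varpi$ through nonzero values.

For $n=2$, set $f=z$, $p=p_0$, $B=P$ and $L_1=T_1$. Lemma 1 gives $Y\cong X_r$.

### 4.3 Dimension three

Fix $p_0$ of degree $r_0$. In the $w$-plane, draw a figure-eight and a small counterclockwise circle $\delta$ centred at a point on one lobe. Let $q(w)$ have the following simple roots and no others:

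- one inside both that lobe and $\delta$;
- five in the rest of the disc bounded by $\delta$;
- either one or four inside the other lobe.

As in §4.2, insert $2j$ turns along $\delta$ at one of its two crossings with the figure-eight. Call the resulting immersed loop $\sigma(t)$.

The winding number of $q\circ\sigma$ is divisible by $3$, so it has a continuous cube root $\rho(t)$. The loop $\sigma$ has an odd number $e=2|j|+1$ of double points. Each cuts off a loop along which $q$ winds $\pm1$ modulo $3$. Hence
$$\rho(t)\ne\rho(t')\quad\text{whenever }\sigma(t)=\sigma(t'),\ t\ne t'. \tag{1}$$
The winding number of $(\sigma'/\rho)^2$ is $-4j$ or $-4j\pm2$, according to the choice of $q$. Choose $q$ and $j$ to make it $m_2$.

Put $f=z^3q(w)$. Let $P'$ be a thin compact neighbourhood of $\sigma$, and let $B=\{(z,w):f\in P,\ w\in P'\}$. Then $(f,w):B\to P\times P'$ is an unbranched triple cover. For $r,s>13r_0$, take
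$$p(z,w)=p_0\big(z^3q(w)\big)+\eta(z^r+w^s)+\eta',$$
with $\eta,\eta'$ small and generic. The first term has degree at most $13r_0$, so Lemma 1 gives $Y\cong Y_{r,s}$. Since $B$ is compact, letting $\eta,\eta'$ tend to zero identifies the smooth bundle of marked cubics over $B$ with the pull-back under $f$ of the bundle in §4.1.

Choose a continuous cube root $v$ of $f$ on $S$ that agrees on the two sheets over each $R_i$. This is possible because none of our curves winds about $0$. *Its values on the two sheets over $Q$ differ*, because the path from $Q$ along $\gamma_1$ to $O_1$, and back along $\delta_1$, goes once around $0$.

Define $L_i\cong T_i\times S^1$ by placing each circle $\ell_\xi$ of $T_i$ in the fibres over
$$(z,w)=\big(v(\xi)/\rho(t),\ \sigma(t)\big),\qquad t\in S^1 .$$
Two pairs $(\xi,t)$ and $(\xi',t')$ give the same point of $B$ exactly when
$$f(\xi)=f(\xi'),\qquad \sigma(t)=\sigma(t'),\qquad v(\xi)/v(\xi')=\rho(t)/\rho(t'). \tag{2}$$
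Their circles meet only if $\xi=\xi'$ or $f(\xi)=R_i$. In both cases (1) forces $t=t'$. So the $L_i$ are embedded, and the only intersections are clean circles $L_1\cap L_i=\{\mathrm{pt}\}\times S^1$.

By §4.2, $[L_1]$ is independent of $(k,l)$. Along $L_i$ we have
$$\Omega=\frac{\varpi\wedge df\wedge dw}{3v^2\rho},$$
and $v$ has winding number zero. Hence $\mu_{L_i}$ equals $\mu_{T_i}$ on $T_i$ and $m_2$ on $S^1$.

## 5. Choosing the symplectic form

From now on, ignore all mention of $w$ and $\sigma$ when $n=2$, and put $e=1$ in that case.

**Lemma 4.** *There is a 1-form $\lambda$ on $Y$, equal to $\lambda_0$ outside a compact set, such that $d\lambda$ tames $J_{\rm st}$ and each $\lambda|_{L_i}$ is closed with class $\kappa\mu_{L_i}$.*

*Proof.* Near any point of $B$ there is a trivialisation in which $\bigcup L_i$ lies in $\Gamma\times\text{base}$. We first find a 1-form $\beta$ on the fibre over that point such that $d\beta>0$, $\beta$ vanishes along $a,b,c,d$, and $\beta=\lambda_0$ near infinity.

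The four curves form a basis of $H_1(M)$. So we can add a closed form to $\lambda_0$ to kill their periods, and then an exact form to make it vanish along them. Use the result near $\Gamma$, and use $\lambda_0$ far out in the three ends. We can interpolate over each remaining annulus with $d\beta>0$, provided the outer boundary integral exceeds the inner one. This holds because the ends have infinite area.

Extend $\beta$ to nearby fibres using the trivialisation, interpolating to $\lambda_0$ in the region where the two agree on the central fibre. Fibrewise positivity persists nearby. Patch these forms with $\lambda_0$ by a partition of unity on the base. We obtain a form $\lambda_1$ that vanishes on each $L_i$, has $d\lambda_1>0$ on the fibres over $B$, and differs from $\lambda_0$ only on a compact set over $B$.

Now put $h=h_1(f)+h_2(w)$, initially with $h_1=h_2=K|\cdot|^2$. The form $dd^ch$ is semipositive, and over $B$ it is positive on every non-vertical vector. By compactness, $d\lambda_1+dd^ch$ tames $J_{\rm st}$ for large $K$.

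The restriction of $d^ch$ to $L_i$ is closed, because $f(L_i)$ and $w(L_i)$ are curves. It vanishes on fibre circles. Its other periods are the integrals of $d^ch_1$ and $d^ch_2$ along these plane curves. Add to $h_1$ subharmonic functions whose Laplacians are bumps in private faces. The two lobes of a figure-eight have opposite winding numbers, so this adjusts the periods independently to any real values. Do the same for $h_2$, using the two lobes of $\sigma$ outside $\delta$. Taming is preserved, so we can give the periods the values required.

Finally, use $(*)$ outside a ball containing $B$ to make $d^ch$ bounded. Set $\lambda=\lambda_1+\chi\,d^ch$, where $\chi$ is a compactly supported cutoff equal to $1$ on a large ball. If $|d\chi|$ is small enough, the extra term $d\chi\wedge d^ch$ does not affect taming. ∎

If $g=1$, put $L=L_1$. Otherwise we perform surgery along the circles $L_1\cap L_i$.

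By Poźniak's theorem [Pz], a clean intersection is modelled on the zero section of $T^*L_1$ and the conormal bundle of the intersection. With the product framing in $L_1$, the model is
$$S^1\times\mathbb R^2,\quad S^1\times i\mathbb R^2\quad\subset\quad T^*S^1\times\mathbb C^2 .$$
Insert $S^1$ times a small Polterovich handle [Po]. The induced framing in $L_i$ is homotopic to its product framing, because $d\lambda$ pairs the tangents of $a$ and $b$ nontrivially all along the circle. So the result $L$ is diffeomorphic to $S^1\times\Sigma_g$.

The group $H_1(L)$ is generated by loops in the $L_i$ that avoid the handles. Thus $\mu_L=\mu$ and $[\lambda|_L]=\kappa\mu_L$. Also $[L]=[L_1]\pm\dots\pm[L_g]$. After passing to an infinite set of pairs $(k,l)$, this class is constant. Orient $L$, and give it the spin structure obtained by summing those of the product framings of the $L_i$.

## 6. The count

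**Lemma 5.** *For every $\alpha\neq0$, the structure $J_{\rm st}$ is good and there are at most $e|k|$ $\alpha$-annuli. If $\alpha$ is the class of a fibre circle of $L_1$, then $|N(L,\alpha)|\ge|k|$.*

*Proof.* A nonconstant sphere covers an irreducible cubic fibre, so it meets all the $D_i$. Let $u$ be a disc with boundary on $L$, or an $\alpha$-annulus.

*Locating the curves.* The class $[\partial u]$ is a combination of fibre circles. For an annulus it is zero. For a disc, the holomorphic functions $f\circ u$ and $w\circ u$ have nonnegative boundary winding numbers. Testing these in the two lobes of each figure-eight shows that all other coefficients of $[\partial u]$ vanish.

By the argument principle, $f\circ u$ takes values in $f(L)$, and $w\circ u$ in $w(L)\subset P'$. The set $f(L)$ lies in a union of curves and small discs about the $R_i$. By the open mapping theorem, $f\circ u$ is constant or stays in one of those discs.

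So $u$ lies in one of our product patches and projects smoothly to $\overline M$. This projection has degree $u\cdot D_i$ at $\infty_i$. Its boundary lies on at most two disjoint label curves, or else close to $a\cup b$. The degree is locally constant off that boundary.

For a disc the boundary is connected, so it does not separate the $\infty_i$, and the three degrees agree. If they vanish, then $u$ lies in $Y$ and has area $\int_{\partial u}\lambda=0$. Thus nonconstant discs meet all three $D_i$.

For an $\alpha$-annulus, the boundary separates $\infty_1$ from both other punctures. The labels must therefore be $b$ and $c$, so $f\circ u$ is a constant in the square at $Q$. The boundary now avoids the handles, and the same winding argument shows that $w\circ u$ takes values in $\sigma$. It too is constant. Hence $u$ lies in one fibre. Having degree one, it maps biholomorphically onto the annulus between $b$ and $c$.

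*Listing the annuli.* Near $Q$, the spiral has $2|k|$ parallel strands with the same direction, whose fibre circles alternate in orientation. Exactly $|k|$ of them give annuli with opposite boundary classes.

When $n=3$, the ratio $v(\xi)/v(\xi')$ at these crossings is a fixed primitive cube root of unity. By (1) and (2), the pair $(t,t')$ must be a double point of $\sigma$, and each double point occurs in exactly one of its two orders. So in both dimensions there are $e$ groups of $|k|$ annuli. Their boundary classes are plus and minus the fibre class of $L_1$.

*Regularity.* These annuli are embedded, so it suffices to check the normal operator. In the coordinates $(f,w)$ it is the standard $\bar\partial$ on $\mathbb C^{n-1}$-valued functions. Its boundary conditions are two constant transverse Lagrangian subspaces, namely the products of tangent lines to the two sheets. Its index is zero. An element of the kernel has zero energy by Stokes' theorem, so it is constant, and it vanishes by transversality. The operator is therefore invertible.

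*Signs.* Fix one of the $e$ groups. Slide a strand labelled $b$ parallel to itself across the square at $Q$. The annuli in the moving fibre give a continuous family of regular linearised problems. Frame their boundary conditions by the directions of the fibre circle, the plane curve and $\sigma$.

At each of the $|k|$ annuli in the group, this is the product framing of $L_1$, since those strands have the same direction and the same fibre orientation. By (H3) they all have the same sign. So $N(L,\alpha)$ is $|k|$ times a sum of $e$ signs. That sum is nonzero because $e$ is odd. ∎

**Proof of the Theorem.** The hypersurface $Y$ does not depend on $(k,l)$. Choose a sequence of our pairs in which each $|k|$ exceeds $e$ times the preceding one. Write $(\lambda^k,L^k)$ for the resulting forms and Lagrangians.

Every convex combination of $d\lambda_0$ and $d\lambda^k$ tames $J_{\rm st}$. Moser's argument therefore gives a compactly supported isotopy carrying $L^k$ to a Lagrangian in $(Y,d\lambda_0)$. These Lagrangians are homologous and $\kappa$-monotone, and they have Maslov class $\mu$.

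Suppose two of them, with $|k|>e|k'|$, are related by a compactly supported symplectomorphism. Then there is a compactly supported diffeomorphism $\varphi$ of $Y$ with
$$\varphi^*d\lambda^{k'}=d\lambda^k,\qquad \varphi(L^k)=L^{k'}.$$
Let $\alpha$ be the fibre class of $L^k$ in Lemma 5. By that lemma, both $J_{\rm st}$ and $\varphi^*J_{\rm st}$ are good for $(L^k,\alpha)$. The first gives $|N(L^k,\alpha)|\ge|k|$. The second has at most $e|k'|$ $\alpha$-annuli. This contradicts Proposition 2.

Since $Y$ is symplectomorphic to $X_r$ or $Y_{r,s}$, the theorem follows. ∎
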